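# The Price of Partition Tolerance in Actor Termination Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A garbage collector for distributed actors must find the actors that have terminated, including those that refer to one another in cycles. A long line of work has sought a collector that finds all such garbage, adds little communication, and keeps working on each side of a network partition. We prove that no collector has all three properties. On $n$ asynchronous nodes, for every $T$ above a fixed polynomial in $n$, any partition-tolerant collector sends $\Omega(nT\log T)$ bits in some execution with at most $T$ application events. Up to a constant factor, this is the cost of broadcasting every event to every node, and broadcasting suffices. The bound is unconditional and allows randomization and unlimited local resources. The expensive execution contains no failures and no garbage. More generally, staying live in every component of at least $s$ nodes costs $\Theta((n/s)\log T)$ bits per event. The overhead remains polynomial in $n$ even if only two nodes are cut off at a time and the network heals in between.

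**Keywords:** actors, termination detection, garbage collection, network partitions, communication complexity

## 1 Introduction

Actors [1] are concurrent processes that exchange asynchronous messages, create other actors, and pass references around. An actor can be reclaimed once it has *terminated*, meaning that it is idle and no message can ever reach it again. Designers of distributed collectors, for actors and for passive objects, have pursued three properties [11, 14, 16, 19]:

1. (*Completeness*) All garbage is eventually found, including cycles that span several nodes.
2. (*Partition tolerance*) Garbage is found whenever the nodes hosting it, and hosting the actors that can reach it, are able to communicate. Other nodes may be slow, crashed or unreachable.
3. (*Scalable overhead*) The communication added per application event grows slowly, if at all, with the number of nodes.

Any two can be achieved together. Reference listing gives up the first, a central cycle detector gives up the second, and a copy of that detector on every node gives up the third.

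Plyukhin and Agha's DRL [19] aims at all three. It detects termination from uncoordinated local snapshots, so any node holding the right snapshots can act without consulting the others. Its safety and liveness theorems leave open how the snapshots get there and at what cost. We determine this cost, for DRL and for every other collector. Let $n$ be the number of nodes and $T$ the number of application events.

- **Broadcast is optimal (Theorems 3 and 4).** A complete, partition-tolerant collector needs $\Theta(n\log T)$ bits per event in the worst case.
- **The trade-off is tight (Theorem 5).** If collection must continue only in components of at least $s$ nodes, the cost is $\Theta((n/s)\log T)$ bits per event.
- **Healing does not remove the obstacle (Theorem 6).** If only one pair of nodes is cut off at a time, with full connectivity in between, the cost is still $\Omega((n/\log n)^{1/3})$ bits per event.
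- **Batching saves messages but not bits (Theorem 7).** With messages of unlimited size, $O(\sqrt n)$ messages per event suffice.

The main lower bound works as follows. Each node stores a random table as a graph of actors. Two nodes can link their graphs cheaply, so that deciding whether a cycle is garbage amounts to deciding whether two table rows intersect. The application only picks rows that do intersect, so no garbage arises. The two nodes must nevertheless verify this, and they cannot wait for anyone else. We show that they end up exchanging a constant fraction of a table. Each table is built once and used with about $n/2$ partners, in an order that prevents earlier partners from helping later ones.

Section 2 defines actor garbage and Section 3 reviews related work. Section 4 gives the model. Section 5 describes the construction and its key property, the *Meeting Lemma*. Section 6 states the theorems, and Section 7 discusses their limits. Proofs are in the Appendix.

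## 2 Preliminaries

We use the notion of garbage from [19]. An actor is either *busy* or *idle*. It is *blocked* if it is idle and has no undelivered messages. Each reference has an *owner* and a *target*. An owner that drops a reference sends a *release notice* to the target's node. The reference is *unreleased* from its creation until that notice is consumed.

The *reference graph* has an edge from owner to target for every unreleased reference. The *closure* of $A$ is the set of actors with a path to $A$, including $A$ itself. An actor is *terminated* if every actor in its closure is blocked.

**Lemma 1.** Suppose $A$ is terminated at time $t$, with closure $S$. After $t$, no member of $S$ acts, and no message or reference to a member of $S$ is created. In particular, $A$ remains terminated.

Logarithms are binary and $[m]=\{1,\dots,m\}$. We write $H$ for entropy and $I$ for mutual information. For a distribution $\mu$ on a finite set, $\Delta(\mu)$ is its total variation distance from the uniform distribution.

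## 3 Related Work

**Global Termination.** Chandy and Misra [7] showed that detecting the termination of an entire computation can require one control message per application message. The algorithm of Dijkstra and Scholten [9] matches this for diffusing computations. That overhead does not grow with $n$.

**Cyclic Garbage.** Reference listing [4] involves only the nodes that handle a reference, but it misses cycles. Cycles can be found by a logically central service [8, 15], by tracing within groups of nodes [14], by the train algorithm [11], or by partial tracing [6]. Maheshwari and Liskov [16] emphasized *locality*: collecting a cycle should involve only the nodes that contain it. Partition tolerance asks for less, since other nodes may help as long as their help is not required. The probes in Theorem 7 are a bounded form of their back tracing.

**Uncoordinated Snapshots.** DRL [19, 20] is the starting point of this paper. Its successors [18, 21] also recover from crashed nodes and dropped messages. In CRGC [21], each node broadcasts summaries of its local changes to the others. Theorem 3 shows that no partition-tolerant design avoids this volume of traffic in the worst case. Our matching upper bound adapts DRL's method and is proved here to keep the paper self-contained.

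**Lower Bounds.** Hellerstein and Alvaro [10] observe that garbage collection is non-monotone and therefore needs coordination. Sotoudeh [23] derives pause-time lower bounds for sequential collectors from lower bounds on dynamic graph problems. We know of no earlier lower bound on a collector's communication per event that grows with $n$ when any node may contact any other.

**Techniques.** The encoding of set intersection as reachability is standard, for example in Pătraşcu's work [17]. Our two-party argument descends from the disjointness bound for product distributions [2] and from information complexity [3]. It uses a form of the leftover hash lemma [12]. Disjointness with weakly correlated inputs is studied in [5, 13]. In Theorem 6 we remove correlation by conditioning on a few random nodes, as in correlation rounding [22].

## 4 A Two-Level Model

The application level produces events. The system level runs the collector, which observes these events and does not control them. As in [19], the collector does not inspect application code.

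### 4.1 Application Events

There are $n\ge2$ nodes. Initially each hosts one busy actor, its *agent*, which holds references to all other agents. The events are:

- **Spawn.** A busy actor creates a busy actor on its own node and obtains a reference to it.
- **Send.** A busy actor $A$ sends a message to $B$, possibly enclosing one new reference with owner $B$ and target $C$. For each of $B$ and $C$ that differs from $A$, the sender must *use* a reference to that actor which it holds.
- **Receive.** An idle actor consumes a message, becomes busy, and holds any enclosed reference from then on.
- **Idle.** A busy actor becomes idle.
- **Drop.** A busy actor gives up a reference that it holds, sending a release notice.
- **Release.** The target's node consumes a release notice. This is an action of the node, not of an actor.

Actors, references and messages are named by their creating node and a counter. The *record* of an event gives its kind and describes the actors, references and message involved. In an execution with $T\ge n$ events, a record has $O(\log T)$ bits.

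### 4.2 Collectors and Scenarios

A *scenario* is an infinite sequence of steps, of three kinds:

- an enabled application event, whose record is shown to the node where it occurs;
- $\mathrm{Tick}(u)$, a spontaneous step of node $u$, such as a timer firing;
- $\mathrm{Deliver}(u,u')$, which hands $u'$ all control messages in transit from $u$, in order. If there are none, $u'$ notices nothing.

A *collector* runs a program on each node. In each of its steps, a node may compute, send control messages to any nodes, and *declare* actors terminated. It may also attach data to an application message or notice sent in that step. Control messages and attachments are nonempty bit strings. Declarations are outputs and do not alter the scenario.

Local time and memory are unlimited. The nodes may use shared random *coins*, and scenarios do not depend on the coins. Every scenario is a legal schedule of the usual asynchronous model, so our lower bounds apply to that model.

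### 4.3 Correctness and Cost

For a set $P$ of nodes, a scenario is *$P$-fair* if every node of $P$ ticks infinitely often and every link within $P$ has infinitely many Deliver steps. It is *fair* if this holds for the set of all nodes.

**Definition.** A collector is *safe* if, in every scenario, with probability at least $2/3$ it declares only actors that have already terminated.

**Definition.** A collector is *$s$-tolerant* if the following holds for every set $P$ of at least $s$ nodes and every $P$-fair scenario. If an actor terminates, and its closure at that moment is hosted in $P$, then with probability at least $2/3$ some node of $P$ eventually declares it.

Thus $n$-tolerance is ordinary completeness, and $1$-tolerance is completeness with partition tolerance.

The *cost for $T$ events* is the supremum, over fair scenarios with at most $T$ application events, of the expected total length of control messages and attachments. Application messages and release notices are free. The *addressed cost* adds $2\lceil\log n\rceil$ bits per control message for its source and destination.

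## 5 Meeting Lemma

Let $\lambda$ be a sufficiently large absolute integer constant. Given integers $\ell$ and $D$, put
$$k=\lambda\ell,\qquad m=2^D,\qquad q=km,$$
and let $r$ be the power of two in $[\lambda k,2\lambda k)$. The parameters are *admissible* if
$$\ell\ge D\ge\lambda\qquad\text{and}\qquad m\ge\max\{n,(\lambda r)^2\}.$$
A *table* is a matrix in $[m]^{q\times k}$. All our scenarios have $O(nkq)=O(m^3)$ events, so records have $O(D)$ bits.

**Gadgets.** Designate $p=\lfloor n/2\rfloor$ *left* nodes and $p$ *right* nodes. Each draws an independent uniform table and builds a *gadget* from it, using $O(kq)$ local events.

- A left node with table $X$ creates row actors $A_a$ for $a\in[q]$ and cell actors $C_{i,x}$ for $(i,x)\in[k]\times[m]$. It installs the references $A_a\to C_{i,X_{a,i}}$.
- A right node with table $Y$ creates row actors $B_c$, cell actors $C'_{i,y}$, and middle actors $M_{i,v}$ for $(i,v)\in[k]\times[r]$. It installs the references $C'_{i,Y_{c,i}}\to B_c$.

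Each gadget also contains a *keeper*, spawned by the local agent. The keeper spawns the other gadget actors and retains references to them and to the agent. Between meetings, all gadget actors are idle, and the only reference into a gadget from outside is the agent's reference to the keeper. Agents stay busy, except for the instant needed to receive a message.

**Meetings.** A *meeting* involves a left node $L$, with table $X$ and keeper $K$, and a right node $R$, with table $Y$ and keeper $K'$. During it, nothing is delivered between these nodes and the others. Application messages and notices are consumed at once. Each one that crosses between $L$ and $R$ is preceded by a Deliver step in the same direction, so the link is FIFO.

The meeting draws a uniformly random map $h:[m]\to[r]$ in which every value has $m/r$ preimages. It then has four stages.

1. *Handover.* The agents pass $K'$ a reference to $K$ and drop all their own references to the keepers. Now $K'$ is busy.
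2. *Wiring.* The keepers install the references $C_{i,x}\to M_{i,h(x)}$ and $M_{i,h(y)}\to C'_{i,y}$ for all $i,x,y$. Temporary references are dropped.
3. *Testing.* They run $q$ tests, described below.
4. *Undoing.* The wiring references are dropped, each keeper sends its agent a reference to itself, and $K'$ drops its reference to $K$. All gadget actors become idle.

**Tests.** Rows $a$ and $c$ *match in column $i$* if $h(X_{a,i})=h(Y_{c,i})$. A test draws $(i,v)\in[k]\times[r]$ uniformly. Using two fresh random orderings of $[q]$, it takes the first $a$ with $h(X_{a,i})=v$ and the first $c$ with $h(Y_{c,i})=v$. If either does not exist, the test is skipped. Otherwise it has three parts.

- *Opening.* $K'$ gives $B_c$ a reference to $K'$. It then wakes $K$, which wakes $A_a$. All gadget actors except $A_a$ become idle.
- *Wait.* There are $\ell$ *exchanges*. Each consists of a block of ticks of $L$, then $\mathrm{Deliver}(L,R)$, a block of ticks of $R$, and $\mathrm{Deliver}(R,L)$. The block lengths are fixed in Appendix A.2.
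- *Closing.* A message is relayed along the path
$$A_a\to C_{i,X_{a,i}}\to M_{i,v}\to C'_{i,Y_{c,i}}\to B_c\to K'.$$
Each sender then becomes idle, with $B_c$ first dropping its reference to $K'$.

A test has $O(1)$ application events, so a meeting has $O(km+q)=O(q)$. After a meeting, every actor is again reachable from a busy agent. By Lemma 1, no actor ever terminates in a sequence of meetings.

The opening, however, is legal for *any* rows $a,c$. After it, the closure of $K'$ lies within the two gadgets, $A_a$ is their only unblocked actor, and only $B_c$ refers to $K'$. Hence
$$K'\text{ is terminated after the opening}\iff a\text{ and }c\text{ match in no column}.\tag{1}$$

The *cost* of a meeting, or of part of one, is the total length of the control messages and attachments delivered between $L$ and $R$ during it. The *state* $\Sigma_u$ of a node comprises its table, its actors, its collector's memory, and its outgoing control messages still in transit.

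**Lemma 2 (Meeting Lemma).** Fix a safe, $2$-tolerant collector and admissible parameters. Consider a meeting of $L$ and $R$ that starts in states $\Sigma_L,\Sigma_R$. Let $W$ be a random variable that includes the coins and is determined by the coins, the execution before the meeting, and independent auxiliary randomness. If
$$I(X;W)\le\frac{qkD}{\sqrt\lambda},\qquad I(Y;W)\le\frac{qkD}{\sqrt\lambda},\qquad I(\Sigma_L;\Sigma_R\mid W)\le\frac q{\lambda^2},$$
then the expected cost of the meeting is at least $q\ell/4$.

Informally, $W$ accounts for nearly everything the two nodes know in common. As long as it covers only a small fraction of their tables, a meeting costs $\Omega(\ell)$ bits per event. The fresh map $h$ allows the same tables to be used in many meetings.

## 6 The Cost of Termination Detection

We arrange meetings in a grid. The first left node meets the right nodes in order, then the second left node does the same, and so on. Information about a table travels only to pairs that are at least as late in *both* coordinates. Consequently, when two nodes first meet, neither has learned anything about the other's table, however much has been sent.

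**Theorem 3 (Lower Bound).** There is a constant $\gamma$ such that, for all $n\ge2$ and $T\ge\gamma n^6$, every safe, $2$-tolerant collector has cost $\Omega(nT\log T)$ for $T$ events. This cost is incurred in a fair scenario with FIFO links in which no actor terminates.

In particular, if control messages and attachments have $O(\log T)$ bits, then $\Omega(n)$ control messages per event are needed as $n$ grows.

For the converse, each node sends the log of its events to a set of volunteers. A volunteer can recognize terminated actors from log prefixes of arbitrary, unrelated lengths.

**Theorem 4 (Upper Bound).** For $1\le s\le n$, there is an $s$-tolerant collector that never makes a false declaration and has addressed cost $O((n/s)\,T\log T)$ for all $T\ge n$. For $s\le2$ it is deterministic.

Treating groups of nodes as single nodes gives the whole trade-off.

**Theorem 5 (Trade-off).** For $1\le s\le n$ and $T\ge\gamma n^6$, the optimal addressed cost of a safe, $s$-tolerant collector is $\Theta((n/s)\,T\log T)$.

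The grid delays some messages for a long time. If the network heals between partitions, a central server can learn every table and send advice to all the nodes. Polynomial overhead is unavoidable even then.

In a *round*, every node ticks and then every link has a Deliver step, in a fixed order. Call a scenario with at most $T$ events *intermittent* if, after an initial period of local events, it consists of rounds and *outages*, with at least $T^2$ rounds before each outage. In an outage, two nodes are cut off together and the others continue to run rounds among themselves.

**Theorem 6 (Intermittent Partitions).** For every sufficiently large $n$ there is $T=n^{O(1)}$ with the following property. Every safe, $2$-tolerant collector sends $\Omega\big(T\,(n/\log n)^{1/3}\big)$ bits in expectation in some fair intermittent scenario with at most $T$ events.

The proof uses tolerance only in intermittent scenarios whose last outage never ends.

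Finally, Theorem 3 does not extend to the number of messages when their size is unrestricted.

**Theorem 7 (Few Messages).** There is a $1$-tolerant collector that never makes a false declaration and sends $O(T\sqrt n)$ control messages in expectation in every scenario with at most $T$ events, for all $T\ge n^2$.

## 7 Conclusion and Future Work

Completeness, partition tolerance and scalable overhead cannot all be guaranteed. Measured in words per event, the optimal overhead multiplied by the size of the smallest self-sufficient component is $\Theta(n)$. A single aggregator and an aggregator on every node are the two ends of this trade-off, and both are optimal.

The proof also restricts some natural compromises. It uses tolerance only for garbage hosted on two nodes, so ignoring widely distributed cycles does not help. When $K'$ terminates in (1), so do the other $q-1$ left row actors. These own a constant fraction of the references on the two nodes, so ignoring small amounts of garbage does not help either.

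The bounds are worst-case statements about asynchronous systems whose heaps are polynomially large in $n$. They do not exclude collectors that are cheap on typical workloads, or collectors that may postpone their work until the application has produced many more events. Three quantitative questions remain open:

1. What is the optimal overhead when each node hosts only a few actors?
2. Can the exponent $1/3$ in Theorem 6 be raised to $1$?
3. Can $\sqrt n$ in Theorem 7 be reduced to a polylogarithm?

## A Appendix

### A.1 Basic Properties

**Proof of Lemma 1.** Consider the first event after $t$ that violates the claim. It is not an action of a member of $S$, since each member is idle and has no message to receive. So an actor outside $S$ creates a message or reference to a member of $S$. To do so it must use an unreleased reference to that member, and all such references are owned within $S$. This is a contradiction. ∎

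**Lemma 8.** If $F$ is a function of $(W,\Sigma_L)$ and fresh randomness, or of $(W,\Sigma_R)$ and fresh randomness, then $I(\Sigma_L;\Sigma_R\mid W,F)\le I(\Sigma_L;\Sigma_R\mid W)$.

*Proof.* In the first case, $I(F;\Sigma_R\mid W,\Sigma_L)=0$. Therefore
$$I(\Sigma_L;\Sigma_R\mid W)=I(\Sigma_L,F;\Sigma_R\mid W)\ge I(\Sigma_L;\Sigma_R\mid W,F).$$
The second case is symmetric. ∎

**Lemma 9.** For admissible parameters and any fixed distribution $\mu$ on $[m]$,
$$\mathbb E_h\,\Delta(h(\mu))\le \frac{2(D-H(\mu)+1)}{D}+\lambda^{-1/2}.$$

*Proof.* At most $\sqrt m$ points have mass greater than $m^{-1/2}$. Let $\beta$ be their total mass. Then $H(\mu)\le1+\beta D/2+(1-\beta)D$, so $\beta\le2(D-H(\mu)+1)/D$.

Let $\nu$ be the restriction of $\mu$ to the other points, so that $\|\nu\|_2^2\le m^{-1/2}$. Let $U$ be the uniform distribution on $[r]$. Two distinct points collide under $h$ with probability at most $1/r$, so
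$$\mathbb E\|h(\nu)-(1-\beta)U\|_2^2=\mathbb E\|h(\nu)\|_2^2-(1-\beta)^2/r\le m^{-1/2}.$$
By Cauchy–Schwarz, $\mathbb E\|h(\nu)-(1-\beta)U\|_1\le(r/\sqrt m)^{1/2}\le\lambda^{-1/2}$. The heavy points add at most $\beta$ to the total variation distance. ∎

### A.2 Meeting Lemma

In this subsection, the constants in $O(\cdot)$ do not depend on $\lambda$. Once the coins are fixed, all random variables below take finitely many values.

**Block lengths.** Call a block of ticks *too short* if either of the following holds:

- ticking the node forever from the start of the block would make it send to its partner, but it does not do so within the block;
- the same is true of declaring $K'$.

For a fixed scenario prefix, the probability of this over the coins tends to zero as the block grows. Only finitely many prefixes can lead to a given block, even if the current test may be opened with arbitrary rows. We may therefore fix the lengths in chronological order so that, after every such prefix, the block is too short with probability at most $1/(2\lambda\ell)$. The lengths depend on the collector's program and on the position of the block. They do not depend on the coins, the tables or the random choices of the meetings.

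**Transcripts.** The *transcript* of a meeting lists, in order:

- the values $i,v,a,c$ of each test, with a special symbol for a missing row;
- the contents of each Deliver step between $L$ and $R$;
- each application message or notice that crosses between them, with its attachment.

A node's evolution during the meeting is determined by the coins, its starting state, $h$, and the transcript. Each entry is generated from the coins, $h$, the earlier entries, fresh randomness, and the starting state of at most one node. Hence Lemma 8 applies entry by entry.

A meeting has $O(q\ell)$ Deliver steps and $O(q)$ other entries. Apart from control messages and attachments, these take $O(1)$ and $O(D)$ bits each, respectively. Since $D\le\ell$, the transcript has a prefix-free encoding of length
$$O(\text{cost}+q\ell).\tag{2}$$
Its entropy is at most the expectation of this length.

**Proof of Lemma 2.** Suppose the expected cost of the meeting is less than $q\ell/4$. Fix a test whose expected cost is less than $\ell/4$, and let $\tau$ be the transcript before that test.

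For any rows $a,c$, the *trial* of $(a,c)$ is the hypothetical continuation from this point that runs the opening and the wait with those rows. It raises an *alarm* if its cost is at least $\ell$, or if $L$ or $R$ has declared $K'$ by its end.

Define $\Pi(a,c)$ from the transcript of the trial as follows. If some entry brings the trial's cost to $\ell$ or more, replace the first such entry by an overflow symbol and stop. Otherwise append two bits saying whether each node has declared $K'$. Then $\Pi(a,c)$ has $O(\ell)$ bits and determines whether there is an alarm. Lemma 8 applies to its entries too.

Draw $a,j\in[q]$ and $i\in[k]$ uniformly, independently of each other and of everything else. Let $c=a+j$ modulo $q$, so that $(a,c,i)$ is a uniform triple. Let $E$ be the event that the trial of $(a,c)$ raises an alarm. Write $x=X_{a,i}$ and $y=Y_{c,i}$.

*Step 1: uniformly chosen rows raise an alarm.* Rows $a$ and $c$ match in some column with probability at most $k/r\le1/\lambda$. Fix a scenario prefix and rows for which they do not. Extend the wait by infinitely many exchanges. This scenario is $\{L,R\}$-fair, and by (1) $K'$ terminates with its closure on $L$ and $R$. With probability at least $2/3$, one of the two nodes eventually declares it.

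If the trial costs less than $\ell$, then one of its $\ell$ exchanges delivers nothing. Suppose also that no block of the trial is too short. Then neither node ever sends to the other after that exchange, and a node that ever declares $K'$ has done so by the end of that exchange. Some block is too short with probability at most $1/\lambda$. Hence
$$\Pr[E]\ge 2/3-2/\lambda.\tag{3}$$

*Step 2: the hashed entries remain nearly uniform and independent.* Consider $q$ trials, all starting from the same point, and set
$$Z=\big(W,\ h,\ \tau,\ j,\ (\Pi(a',a'+j))_{a'\in[q]}\big).$$
By (2), $H(Z\mid W,h)=O(q\ell)$. By Lemma 8,
$$I(X;Y\mid Z)\le I(\Sigma_L;\Sigma_R\mid Z)\le q/\lambda^2 .$$

Order the entries of a table row by row. Let $X^-$ consist of the entries of $X$ before position $(a,i)$, and $Y^-$ of the entries of $Y$ before $(c,i)$. Put $Z^*=(Z,a,i,X^-,Y^-)$. Note that $Z^*$ determines whether $E$ occurs.

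The position $(a,i)$ is uniform and independent of $(X,Y,Z)$. The chain rule therefore gives
$$D-H(x\mid W,a,i,X^-)=\frac{I(X;W)}{qk}\le\frac D{\sqrt\lambda},\tag{4}$$
$$I(x;Z^*\mid W,h,a,i,X^-)\le\frac{I(X;Z,Y\mid W,h)}{qk}\le\frac{O(q\ell)+q/\lambda^2}{qk}=O(1/\lambda),\tag{5}$$
$$I(x;y\mid Z^*)\le\frac{I(X;Y\mid Z)}{qk}\le\frac1{\lambda^2k}.\tag{6}$$
For (6), fix a value of $Z$ and expand the mutual information of $X$ and $Y$ as
$$\sum_{e,e'}I(X_e;Y_{e'}\mid X_{<e},Y_{<e'}),$$
where $e$ and $e'$ range over positions. All terms are nonnegative, and the $qk$ pairs $((a,i),(a+j,i))$ index distinct terms.

Let $f$ and $g$ be the conditional laws of $h(x)$ and $h(y)$ given $Z^*$. Let $\mu$ be the conditional law of $x$ given $(W,a,i,X^-)$. The map $h$ is independent of $(W,a,i,X)$, so conditioning on $h$ does not change $\mu$. Lemma 9, (4) and $D\ge\lambda$ give $\mathbb E\,\Delta(h(\mu))=O(\lambda^{-1/2})$. By (5) and Pinsker's inequality, the expected total variation distance between $f$ and $h(\mu)$ is $O(\lambda^{-1/2})$. The same argument applies to $y$, with $(c,i)$ in place of $(a,i)$. Thus
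$$\mathbb E[\Delta(f)+\Delta(g)]=O(\lambda^{-1/2}).\tag{7}$$

*Step 3: an alarm does not rule out a match.* Let
$$\pi=\Pr[h(x)=h(y)\mid Z^*],\qquad \pi'=\sum_vf(v)g(v).$$
For $\xi,\zeta\ge0$ we have $\xi\zeta\ge1-(1-\xi)^+-(1-\zeta)^+$. Apply this to $\xi=rf(v)$ and $\zeta=rg(v)$, and average over $v\in[r]$. This gives
$$r\pi'\ge1-\Delta(f)-\Delta(g).$$

Relative entropy dominates $\sum_z(\sqrt{\mu_1(z)}-\sqrt{\mu_2(z)})^2$ for any two distributions $\mu_1,\mu_2$, and it does not increase under a map. Apply this, given $Z^*$, to the joint law of $(x,y)$ and the product of its marginals, mapped to the indicator of $h(x)=h(y)$. By (6),
$$\mathbb E\big(\sqrt{r\pi}-\sqrt{r\pi'}\big)^2\le r\,I(x;y\mid Z^*)\le2/\lambda .$$
The function $\xi\mapsto(1-\xi^2)^+$ is $2$-Lipschitz on $[0,\infty)$. The last two displays and (7) therefore give $\mathbb E(1-r\pi)^+=O(\lambda^{-1/2})$. Since $Z^*$ determines $E$, (3) yields
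$$r\Pr[E\text{ and }h(x)=h(y)]=\mathbb E[\mathbf 1_E\,r\pi]\ge 2/3-O(\lambda^{-1/2}).\tag{8}$$

*Step 4: the real test raises an alarm.* Call the tables *balanced* if no value occurs more than $(1+1/\lambda)q/r$ times in any column of $h(X)$ or $h(Y)$. Each count is binomial with parameters $q$ and $1/r$, and $q\ge k\lambda^2r^2$. By the Chernoff bound,
$$r\Pr[\text{not balanced}]\le 2kr^2e^{-kr/3}=O(1/\lambda).$$

Fix the coins and the execution before the test, and suppose the tables are balanced. The real test selects each matching triple of two rows and a column with probability at least
$$\frac1{kr}\left(\frac r{(1+1/\lambda)q}\right)^2=\frac{r}{(1+1/\lambda)^2}\cdot\frac1{kq^2}.$$
Our uniform draw selects that triple with probability $1/(kq^2)$. By (8), the real test is therefore run and raises an alarm with probability at least $2/3-O(\lambda^{-1/2})$.

In the real scenario $K'$ never terminates, so by safety it is declared with probability at most $1/3$. Hence the test costs at least $\ell$ with probability at least $1/3-O(\lambda^{-1/2})$. This exceeds $1/4$ for large $\lambda$, which contradicts the choice of the test. ∎

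### A.3 Lower Bounds

**Proof of Theorem 3.**

*The scenario.* Take $\ell=nD$, with $D$ chosen below. Let the left nodes be $L_1,\dots,L_p$, with tables $X^1,\dots,X^p$. Let the right nodes be $R_1,\dots,R_p$, with tables $Y^1,\dots,Y^p$. After the gadgets are built, go through the pairs $(\alpha,\beta)\in[p]^2$ in lexicographic order, and let $L_\alpha$ and $R_\beta$ hold $D$ consecutive meetings. No other steps occur until the last meeting ends. Then run rounds forever.

This scenario is fair and FIFO, and no actor terminates in it. It has $O(nkq+p^2Dq)$ events, which is at most $\gamma_1nkq$ for an absolute constant $\gamma_1$.

*Independence.* Fix the coins and the random choices of all meetings, namely the maps $h$, the pairs $(i,v)$ and the row orderings. We claim that after the meetings of $(\alpha,\beta)$, the states of $L_\alpha$ and $R_\beta$ depend on the tables only through $X^1,\dots,X^\alpha$ and $Y^1,\dots,Y^\beta$.

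This follows by induction. Before these meetings, $L_\alpha$ last acted in the pair $(\alpha,\beta-1)$, or has only built its gadget. Likewise $R_\beta$ last acted in $(\alpha-1,\beta)$, or has only built its gadget. The same observation shows that, when they first meet, $\Sigma_{L_\alpha}$ does not depend on $Y^\beta$ and $\Sigma_{R_\beta}$ does not depend on $X^\alpha$.

Fix a pair $(\alpha,\beta)$. Let $\omega$ consist of the coins, the random choices of earlier pairs, and all tables except $X=X^\alpha$ and $Y=Y^\beta$. At the pair's first meeting, the two states are functions of $(\omega,X)$ and $(\omega,Y)$. They are therefore independent given $\omega$.

*The cost of one pair.* Suppose the pair's $D$ meetings have total expected cost less than $Dq\ell/4$. For any one of them, let $W$ consist of $\omega$ and the maps and transcripts of the pair's earlier meetings. By Lemma 8, the states at the first meeting remain independent given $W$. Each current state is a function of $W$ and the corresponding first state, so the current states are also independent given $W$.

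The maps and $\omega$ are independent of $(X,Y)$. By (2),
$$I(X;W),\ I(Y;W)=O(Dq\ell)=O(qkD/\lambda),$$
with constants independent of $\lambda$. For large $\lambda$, the Meeting Lemma applies and shows that each of the $D$ meetings has expected cost at least $q\ell/4$. This is a contradiction.

Summing over pairs, the expected total cost is at least
$$p^2Dq\ell/4=\Omega(nD\cdot nkq).$$
The scenario is drawn independently of the coins, so some fixed scenario has at least this expected cost.

*Parameters.* Choose the largest $D$ with $\gamma_1nkq\le T$. Since $nkq=\lambda^2n^3D^22^D$ grows by a factor of at most $8$ when $D$ increases by one, $nkq=\Theta(T)$. If $T\ge\gamma n^6$, then $T/n^3\ge\sqrt T$. Hence $D=\Theta(\log T)$ and $m=\Omega(\sqrt T/\log^2T)$, whereas $(\lambda r)^2=O(n^2D^2)=O(T^{1/3}\log^2T)$. For large $\gamma$ the parameters are admissible, and the cost is $\Omega(nT\log T)$. ∎

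**Proof of Theorem 5.** The upper bound is Theorem 4. For the lower bound, divide the nodes into $n'=\max\{2,\lfloor n/s\rfloor\}$ nonempty groups, any two of which contain at least $s$ nodes together.

Given a safe, $s$-tolerant collector, build a collector for $n'$ virtual nodes, each simulating one group. The application runs on the first member of each group, and the agents of the other members stay busy. A virtual tick ticks every member and then performs a Deliver step on every link inside the group. A virtual Deliver step does so on every link from one group to the other. Control messages between groups carry their source and destination addresses. The cost of the virtual collector is thus at most the addressed cost of the original.

The virtual collector is safe, because the additional agents can only prevent actors from terminating. It also meets the requirement of $2$-tolerance for every actor whose closure contains no agent. The proof of Theorem 3 uses tolerance only for such actors, in Step 1 of the Meeting Lemma. The cost is therefore $\Omega(n'T\log T)=\Omega((n/s)\,T\log T)$. ∎

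**Proof of Theorem 6.** Take $D=2\lceil\log n\rceil$ and $\ell=\lfloor(n/D)^{1/3}/\lambda^2\rfloor$. These are admissible for large $n$. After building the gadgets, hold $n\ell$ meetings, each between a fresh uniformly random left node and right node. There are at most $T=\gamma_1nkq=n^{O(1)}$ events, for a suitable absolute constant $\gamma_1$.

Precede each meeting by $T^2$ rounds. During a meeting, let the other nodes run $T^2$ rounds among themselves. After the last meeting, run rounds forever. The scenario is fair and intermittent. We show that its expected cost is at least $nq\ell^2/8=\Omega(\ell T)$, which proves the theorem by averaging. Suppose the expected cost is smaller.

*States have small entropy.* Consider the moment before a given meeting. Let $\omega$ consist of the coins and the pairs and maps of the earlier meetings. Given $\omega$, a node's state is determined by:

- its table;
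- the transcripts of its meetings;
- the control messages it received in rounds, each tagged with its sender and round number.

A tag has $O(D)$ bits. By (2) and the assumed cost bound, these descriptions have total expected length $O(nqkD+nq\ell^2D)$. Since $k=\lambda\ell\le\ell^2$, there is an absolute constant $\gamma_2$ such that the average of $H(\Sigma_u\mid\omega)$ is at most
$$\Lambda=\gamma_2q\ell^2D,$$
both over left nodes and over right nodes.

*Removing correlation.* Let $t=\lceil6\lambda^2\Lambda/q\rceil$. Independently draw a uniform left node $L$ and uniform right nodes $u_1,\dots,u_t$. By the chain rule,
$$\sum_{j=1}^t I\big(\Sigma_L;\Sigma_{u_j}\mid\omega,L,u_1,\dots,u_j,\Sigma_{u_1},\dots,\Sigma_{u_{j-1}}\big)\le\Lambda .$$
Choose $j$ with the smallest term. Let $W$ consist of $\omega$, the nodes $u_1,\dots,u_{j-1}$, and their states. Then the average of $I(\Sigma_L;\Sigma_R\mid W)$ over all pairs $(L,R)$ is at most $q/(6\lambda^2)$.

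The tables are independent of each other, of $\omega$, and of the sampled nodes. Their mutual informations with $W$ therefore sum to at most $t\Lambda$. On either side, the average is at most
$$\frac{t\Lambda}p=O\!\left(\lambda^2q\ell D\cdot\frac{\ell^3D}{n}\right)=O(\lambda^{-4}q\ell D)\le\frac{qkD}{6\sqrt\lambda},$$
where the constants are independent of $\lambda$.

By Markov's inequality, each hypothesis of the Meeting Lemma fails for at most one sixth of the pairs. So at least half of the pairs satisfy all three. The pair that meets is drawn independently of the past, so the meeting has expected cost at least $q\ell/8$. Summing over the $n\ell$ meetings gives a contradiction. ∎

### A.4 Upper Bounds

An *item for $B$* is a message to $B$ or a reference with target $B$. Some items are initial references, some are created when $B$ is spawned, and some are created by $B$ itself. Every other item is created using a reference to $B$, which we call its *parent*.

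When a reference is dropped, its owner's node attaches to the release notice a description of all items with that parent. This is DRL's contact tracing [19]. A node's *log* is the numbered sequence of its event records, with these descriptions added to the Release records. Each item has at most one parent, so all logs and attachments together have $O(T\log T)$ bits.

Suppose a node holds a possibly empty prefix of each log. An item is *known* if it is initial or is described in one of the prefixes. A set $S$ of actors is *certified* if, for each $B\in S$, the prefix from $B$'s node satisfies these conditions:

1. It contains an action of $B$, and the last such action is Idle.
2. It contains the receipt of every known message to $B$.
3. It contains the release of every known reference to $B$ whose owner is outside $S$.

**Lemma 10.**

(a) Every member of a certified set is terminated.

(b) Let $S$ be the closure at time $t$ of an actor that is terminated at $t$. If the prefixes from the nodes hosting $S$ include all their events up to $t$, then $S$ is certified.

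*Proof.* (a) Call a time *covered* if all actions of members of $S$ up to that time appear in the prefixes. We first show, by induction on order of creation, that every item for a member $B$ created by a covered time is known.

Initial references are known. If $B$ was spawned, that event is in the prefix by condition 1. Items created by $B$ are known because the time is covered. Any other item has a parent, which is known by induction. If the parent's owner is in $S$, then the event creating the item is in a prefix, because the time is covered. Otherwise the parent's Release record is in a prefix by condition 3, and that record describes the item.

Suppose the present time is not covered. Take the first action of a member $B$ that lies outside the prefixes. By condition 1, it is a Receive. The message was created at a covered time, so it is known. This contradicts condition 2.

The present time is therefore covered, and all items for members of $S$ are known. The three conditions now show that every member is blocked and that every unreleased reference to a member is owned within $S$.

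(b) By Lemma 1, no member of $S$ acts after $t$, and no item for a member is created after $t$. At time $t$, all members are idle, all messages to them have been received, and all references to them from outside $S$ have been released. These are the three conditions. ∎

**Proof of Theorem 4.** In its first step, each node becomes a *volunteer* with probability $\min\{1,2/s\}$, independently of the others. A volunteer announces itself to all nodes. Each node sends all its log records, past and future, to every volunteer it has heard of. A volunteer declares every actor that belongs to a certified set. Records are numbered, so delivery order does not matter.

By Lemma 10(a), no declaration is false. A set $P$ of at least $s$ nodes contains a volunteer with probability at least $1-e^{-2}>2/3$, and with certainty if $s\le2$. In a $P$-fair scenario, that volunteer eventually receives each record logged in $P$. Lemma 10(b) then gives $s$-tolerance.

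The expected number of volunteers is at most $2n/s$. Each accounts for $O((n+T)\log T)$ bits, including addresses. The attachments add $O(T\log T)$ bits. ∎

**Proof of Theorem 7.** Let $b=\lceil\sqrt n\rceil$. Run the collector of Theorem 4 with $s=b$. It sends $O(T\sqrt n)$ messages in expectation and handles every closure hosted on at least $b$ nodes. For smaller closures we add *probes*.

A probe for $B$ runs on $B$'s node. It fetches current logs one at a time, starting with the local one. After each fetch, it computes the least set $S'$ that contains $B$ and satisfies condition 3 for every member whose node's log has been fetched. It then proceeds as follows.

- If some member of $S'$ is on a node whose log is missing, the probe requests that log. If it already has $b$ logs, it gives up instead.
- Otherwise the probe ends. If $S'$ is certified, it *succeeds* and declares $B$.

A probe uses at most $2b$ messages and, by Lemma 10(a), makes no false declaration.

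A probe for $B$ is started after every Idle event of $B$ and after every Release of a reference to $B$. In addition, the first time a probe for $B$ succeeds, its node requests a probe for the target of each reference that $B$ has ever held. There are $O(T+n^2)$ probes in total, which gives the message bound.

It remains to prove tolerance. Suppose $A$ terminates at time $t$ in a $P$-fair scenario, and its closure $S$ is hosted on fewer than $b$ nodes, all in $P$.

Any probe for a member of $S$ started at or after $t$ succeeds. Indeed, consider a reference to a member of $S$ whose release is absent from the log fetched from that member's node. By Lemma 1 it was unreleased at $t$, so its owner is in $S$. Thus $S'\subseteq S$ throughout, every request is answered, and the probe never gives up. Its final set satisfies condition 3 by construction, and conditions 1 and 2 as in Lemma 10(b).

Just before $t$, there was a simple path from an unblocked actor to $A$. The event at $t$ either made the first actor of this path idle or released one of its edges. Let $B$ be that actor or the target of that edge. The part of the path from $B$ to $A$ survives, so its actors lie in $S$ and terminate exactly at $t$.

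A probe for $B$ starts at $t$ and succeeds. For each actor on the surviving path, the first successful probe comes no earlier than $t$, by Lemma 10(a). That actor has no undelivered messages, so it has held its reference to the next actor on the path. Its node therefore requests a probe for the next actor, and this probe also succeeds. By induction along the path, $A$ is declared. ∎
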